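# Critical measures, S-contours and zeros of orthogonal functions on Riemann surfaces of arbitrary genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertola, Groot and Kuijlaars proved that critical measures lie on trajectories of a quadratic differential in one symmetric genus one situation. We prove this, and its converse, on every compact Riemann surface with no symmetry assumption. We then solve their max–min problem in every genus. We find the exact range of solvability, show that the maximum is attained by a piecewise analytic S-contour, and prove that the quadratic differential is always unique and the measure is generically unique. Finally we prove that the zeros of the associated non-Hermitian orthogonal functions are distributed according to max–min measures, as they expected. The results apply to hexagon tilings with arbitrary periodic weights.

## 1. Introduction

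Let $X$ be a compact connected Riemann surface of genus $g$ with a marked point $p_\infty$. Let $G(p,q)$ be the symmetric bipolar Green's function. It is harmonic in $p$, apart from singularities $-\log|z|$ at $q$ and $\log|z|$ at $p_\infty$. Put $C(p,q)=-2\partial_pG(p,q)$. Let $dV$ be a meromorphic 1-form such that $\varphi=\operatorname{Re}V$ is single-valued. For a probability measure $\mu$ put
$$U^\mu=\int G(\cdot,q)\,d\mu(q),\qquad E[\mu]=\int (U^\mu+\varphi)\,d\mu,\qquad \omega_\mu=\Big(\int C(\cdot,q)\,d\mu(q)-\frac{dV}2\Big)^2 .$$
The measure $\mu$ is *critical* if $E$ is stationary at $\mu$ under the flow of every $C^1$ vector field. For a compact set $F$, let $E(F)$ be the minimum of $E$ over probability measures on $F$, and let $\mu^F$ be the minimizer.

### Previous results

In the plane, the structure of critical measures is due to Martínez-Finkelshtein and Rakhmanov [MR], and max–min problems were solved in [Rak, KS]. Gonchar and Rakhmanov [GR] showed that an S-contour governs the zeros of non-Hermitian orthogonal polynomials, provided the support of its equilibrium measure has connected complement.

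In higher genus, the best general results I know of are in [BGK].

* **[BGK, Theorem 3.13].** Let $X$ be the curve $w^2=z(z-x_1)(z-x_2)$ with $x_1<x_2<0$. If a critical measure is invariant under conjugation and its support avoids the bounded real oval, then $\omega_\mu$ is meromorphic and $\mu$ lives on trajectories of $-\omega_\mu$.
* **[BGK, Theorem 3.11].** Let $dV$ have only simple poles, with residues $r_0>1$ at a point $p_0$, $r_\infty>-1$ at $p_\infty$, and negative residues elsewhere. Then $E(F)$ has a maximizer among Hausdorff limits of contours homologous to a circle around $p_0$, and $\mu^F$ is critical.

In [BGK, §4.5] the authors state the expectation that the zeros of orthogonal functions accumulate on an S-curve, and that a bounded number of missing orthogonality conditions generically does not matter.

Since then, Kuijlaars [K] found the S-contour explicitly, with strong asymptotics, for a special class of $3\times3$ periodic weights on the regular hexagon, in genus one. Van Horssen and Kuijlaars [HK] analyse the tilings for that class and name arbitrary periods, weights and hexagons as the goal. Bobenko and Bobenko [BB] construct hexagon limit shapes starting from an admissible double cover of $X$. Bertola [B] treats the Chebotarev minimal capacity problem in higher genus.

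### New results

**Theorem A.** *Let $X$ and $dV$ be arbitrary. Let $\mu$ be a probability measure of finite energy whose support avoids $p_\infty$ and the poles of $dV$. Then $\mu$ is critical if and only if $\omega_\mu$ agrees a.e. with a meromorphic quadratic differential $\omega$ having poles only at those points. In that case:*

1. *$\operatorname{supp}\mu$ is a finite union of closures of maximal trajectories of $-\omega$, and $d\mu=\frac1\pi|\omega|^{1/2}$ on them.*
2. *$2U^\mu+\varphi$ is constant on each component of $\operatorname{supp}\mu$.*
3. *Its two normal derivatives agree on $\operatorname{supp}\mu$ away from the zeros of $\omega$ (the S-property).*

In the remaining results $dV$ has only simple poles. Its residues are real. Identify divisors with measures and put
$$D=2\delta_{p_\infty}+\sum_p\operatorname{Res}_p(dV)\,\delta_p,\qquad P=\operatorname{supp}D .$$
Assume $D(p_\infty)>0$. Split $\{D>0\}$ into two nonempty sets $P_1,P_2$, and let $P_3=\{D<0\}$. Let $D_i$ be the restriction of $|D|$ to $P_i$, with mass $d_i$. Thus
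$$D=D_1+D_2-D_3,\qquad d_1+d_2-d_3=2 .$$
Let $\gamma$ be the sum of small positively oriented circles around the points of $P_1$.

Let $\mathcal F$ be the class of compact sets $F$ without one-point components such that $X\setminus F=O_1\sqcup O_2$ with $O_i$ open and $P_i\subset O_i$. If $F$ maximizes $E(F)$ on $\mathcal F$, we call $\mu^F$ a *max–min measure*.

**Theorem B.** *If $\min(d_1,d_2)<1$, then $\sup_{\mathcal F}E=+\infty$. If $d_1,d_2\ge1$, the following hold.*

*(a) The supremum is attained by a cycle made of finitely many analytic arcs and homologous to $\gamma$ in $X\setminus(P_1\cup P_2)$.*

*(b) All max–min measures are critical and have the same quadratic differential $\omega$.*

*(c) The max–min measure is unique if $\omega$ is not the square of a meromorphic 1-form. It is also unique in each of these cases:*

* *(i) no signed sum $\sum_{p\in P}\pm D(p)$ vanishes;*
* *(ii) the support of some max–min measure has connected complement;*
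* *(iii) $P_1,P_2$ are single points and $d_1-1\ne D_3(J)$ for all $J\subset P_3$.*

*(d) Conversely, if $F\in\mathcal F$ satisfies $F=\partial O_1=\partial O_2$ and $\mu^F$ is critical, then $F$ is a global maximizer.*

The setting of [BGK] is $P_1=\{p_0\}$, $P_2=\{p_\infty\}$, $d_1=r_0$, $d_2=2+r_\infty$. We show in §6.5 that their problem is solvable exactly when $r_0\ge1$ and $r_\infty\ge-1$, and that it is then solved by an actual contour. An example there shows that uniqueness needs some hypothesis.

**Theorem C.** *Let $d_1,d_2>1$. For $n\to\infty$ along a sequence, let $A_n,B_n$ be divisors supported in $P_2$, of degree $n+o(n)$. Let $w_n\not\equiv0$ be meromorphic with poles only in $P_1\cup P_2$, and suppose*
$$\tfrac1n(A_n+B_n-\operatorname{div}w_n)\to D\quad\text{in total variation}.\tag{1}$$
*Let $f_n\not\equiv0$ be meromorphic with $\operatorname{div}f_n\ge-A_n$ and*
$$\oint_\gamma f_nw_n\,\alpha=0\quad\text{for all meromorphic 1-forms }\alpha\text{ with }\operatorname{div}\alpha\ge-B_n .\tag{2}$$
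*Let $\nu_n$ be $1/n$ times the counting measure of the zeros of $f_n$ in $X\setminus P_2$. Then every weak limit point of $(\nu_n)$ is a max–min measure. In particular, $\nu_n$ converges in all the cases of Theorem B(c).*

The model case is $w_n=e^{-nV}$ and $A_n,B_n\approx np_\infty$. Up to $o(n)$ orthogonality conditions may be missing, and no connectedness assumption is needed. Corollary D in §7 applies these results to all periodic hexagon tilings. Strong asymptotics, and the zeros of determinants of matrix orthogonal polynomials, are not treated here.

### Method

We encode the problem by three nonnegative functions with disjoint positivity sets, that is, by a harmonic map into a tripod. Such systems are known from spatial segregation [CTV], and the link between harmonic maps to graphs and quadratic differentials from [W]. An exact energy identity then gives Theorem B.

Existence and Theorem C both come from a limit theorem for relations $S_1+S_2+S_3=0$ between holomorphic sections. Its proof uses the Wronskian, in the spirit of the potential-theoretic value distribution theory of Eremenko and Sodin [ES].

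## 2. Conventions

We normalize $dd^c$ by $dd^c\log|z|=\delta_0$. We write
$$\mathcal D(f,h)=\frac1{2\pi}\int\nabla f\cdot\nabla h\,dA,\qquad \mathcal D(f)=\mathcal D(f,f).$$
The letters $i,j,k$ denote a permutation of $1,2,3$. We use three standard facts.

**(F1)** Two $W^{1,1}_{\rm loc}$ functions that agree on a set have equal gradients a.e. on that set.

**(F2)** A locally bounded subharmonic $f$ lies in $H^1_{\rm loc}$, and $\mathcal D(f,\chi)\le0$ for compactly supported $0\le\chi\in H^1$. If $f\in H^1_{\rm loc}$ and $dd^cf$ is a signed measure, then $\mathcal D(f,\chi)=-\int\chi\,dd^cf$ for compactly supported continuous $\chi\in H^1$.

**(F3)** Fix a conformal metric whose area form $\sigma$ has mass one. Let $\mathcal G$ be its symmetric Green's function, so $dd^c\mathcal G(\cdot,q)=\sigma-\delta_q$. Put $\mathcal G\nu=\int\mathcal G(\cdot,q)\,d\nu(q)$. If positive measures $\nu_n$ converge weakly to $\nu$, then $\mathcal G\nu_n\to\mathcal G\nu$ in $W^{1,1}(X)$. This holds because $q\mapsto\mathcal G(\cdot,q)$ is continuous into $W^{1,1}(X)$.

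## 3. Proof of Theorem A

**Lemma 1.** *Let $v$ be subharmonic on an open set $Y\subset X$, with $dd^cv=2\mu$ compactly supported in $Y$. Suppose $(\partial v)^2=\omega$ a.e., where $\omega$ is holomorphic with isolated zeros.*

*At each point where $\omega\neq0$ there is a centred coordinate $\zeta=\xi+i\eta$ in which $4\omega=d\zeta^2$ and $v-v(0)$ equals $\xi$ or $|\xi|$. The support of $\mu$ is a finite union of closures of maximal trajectories of $-\omega$. On it $d\mu=\frac1\pi|\omega|^{1/2}$, and $v$ is constant on each of its components.*

*Proof.* The gradient of $v$ is locally bounded, so $v$ is locally Lipschitz. Consider a convex domain in a coordinate $\zeta$ with $4\omega=d\zeta^2$. There $v_\xi-iv_\eta=\pm1$ a.e. So $v$ depends only on $\xi$, is convex, and has slope $\pm1$. Up to a constant it is $\pm\xi$ or $|\xi-\xi_0|$.

In the first case $\mu=0$ in the domain. In the second, $\mu=\frac1{2\pi}|d\eta|=\frac1\pi|\omega|^{1/2}$ on the chord $\xi=\xi_0$. In particular, a trajectory of $-\omega$ that meets $\operatorname{supp}\mu$ is contained in it.

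At a zero of order $m$, choose a coordinate $z$ with $4\omega=d\zeta^2$, where $\zeta=z^{(m+2)/2}$ [S, §6]. The $m+2$ rays on which $\zeta$ is imaginary cut a small disc into sectors, and $\zeta$ maps each sector onto a half-disc. By the above, each open sector meets $\operatorname{supp}\mu$ in at most one chord, which stays away from the origin. Since $\mu$ has no atoms, its support near the zero is a union of some of the rays.

By compactness, the support is a finite graph. Finally, $v$ is continuous and constant along trajectories. ∎

*Proof of Theorem A.* Let $Y$ be $X$ with $p_\infty$ and the poles of $dV$ removed. Put $v=-2U^\mu-\varphi$. Then $\omega_\mu=(\partial v)^2$, and this is meromorphic near the removed points.

By [BGK, Proposition 3.4], the derivative of $E$ along a vector field $h$ is $\operatorname{Re}\Lambda(h)$, where
$$\Lambda(h)=-\iint\big(h(p)C(p,q)+h(q)C(q,p)\big)\,d\mu(p)\,d\mu(q)+\int h\,dV\,d\mu .$$
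This is complex linear in $h$. By a partition of unity, $\mu$ is critical if and only if $\Lambda(h)=0$ for every $h$ supported in a coordinate disc $B\Subset Y$.

In such a disc write $\partial v=(K+H)\,dz$, where $K(z)=\int_B\frac{d\mu(s)}{z-s}$ and $H$ is holomorphic. Separating the singular part of $C$ gives
$$\Lambda(h)=-\iint_{B\times B}\frac{h(s)-h(t)}{s-t}\,d\mu(s)\,d\mu(t)-2\int hH\,d\mu .$$
We have $\int h_{\bar z}H^2\,dA=0$. The Cauchy–Pompeiu formula gives
$$\frac1\pi\int\frac{h_{\bar z}H}{z-s}\,dA=-h(s)H(s),\qquad \frac1\pi\int\frac{h_{\bar z}\,dA}{(z-s)(z-t)}=-\frac{h(s)-h(t)}{s-t}.$$
Moreover $\int_B|z-s|^{-1}|z-t|^{-1}dA=O\big(1+\log^+\frac1{|s-t|}\big)$. Since $\mu$ has finite energy, $K\in L^2(B)$ and Fubini's theorem applies. Therefore
$$\Lambda(h)=\frac1\pi\int_B h_{\bar z}\,(K+H)^2\,dA .$$
By Weyl's lemma, $\mu$ is critical if and only if $\omega_\mu$ agrees a.e. with a holomorphic differential $\omega$ on $Y$. We have $\omega\not\equiv0$, since otherwise $v$ would be constant. Statements 1–3 now follow from Lemma 1. ∎

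*Remark.* The integral formula for $\omega$ in [BGK] also extends. For $g\ge1$, the space $\mathcal Q$ of quadratic differentials with at most a double pole at $p_\infty$ and no other pole has dimension $3g-1$. Choose $3g-1$ interpolation points for $\mathcal Q$ outside $\operatorname{supp}\mu\cup\{p_\infty\}$. Let $C^{(2,-1)}(\cdot,q)$ be the differential that vanishes at these points and has an additional simple pole, of residue $1$, at $q$. Then
$$\omega=\Big(\frac{dV}2\Big)^2-\int\Big(C(\cdot,q)\,dV-C^{(2,-1)}(\cdot,q)\,dV(q)\Big)d\mu(q)+\theta,$$
where $\theta\in\mathcal Q$ interpolates $(\int C\,d\mu)^2$. Indeed, the poles at $q$ cancel, so the $\theta$ defined by this equation is holomorphic near $\operatorname{supp}\mu$. Elsewhere it equals $(\int C\,d\mu)^2-\int C^{(2,-1)}dV\,d\mu$.

## 4. Balanced triples

A *triple* $u=(u_1,u_2,u_3)$ consists of continuous functions $u_i:X\to[0,\infty]$ such that:

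* the sets $\Omega_i=\{u_i>0\}$ are disjoint;
* $u_i$ is finite and in $H^1_{\rm loc}$ on $X\setminus P_i$;
* $u_i+D_i(p)\log|z|$ is harmonic near each $p\in P_i$, where $z$ is a coordinate centred at $p$.

Put $v_i=u_j+u_k-u_i$ and $Z=X\setminus(\Omega_1\cup\Omega_2\cup\Omega_3)$. The triple is *balanced* if there are positive measures $\mu_1,\mu_2,\mu_3$, possibly zero, with
$$dd^cu_i=\mu_j+\mu_k-D_i\qquad(i=1,2,3).\tag{3}$$
Equivalently,
$$dd^cv_i=2\mu_i+D_i-D_j-D_k\qquad(i=1,2,3).\tag{4}$$

**Lemma 2.** *Let $u_i\in L^1(X)$ satisfy $u_i\ge0$ and $u_iu_j=0$ a.e., and let (3) hold with positive measures $\mu_i$. Then, after changes on a null set, $u$ is a balanced triple. All $\mu_i$ are supported in $Z$, and $\partial\Omega_i=\operatorname{supp}(\mu_j+\mu_k)$.*

*Proof.* On $X\setminus P$ represent $u_i$ and $v_i$ by subharmonic functions. The relations
$$u_i\ge0,\qquad u_j+u_k=\max(u_j,u_k),\qquad u_j+u_k=v_i+u_i$$
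hold a.e. between subharmonic functions, hence everywhere. So at most one $u_i$ is positive at each point, and $u_i=\max(-v_i,0)$. Thus $u_i$ is both lower and upper semicontinuous. By (F2) it lies in $H^1_{\rm loc}$.

Near $p\in P_i$, (4) shows that $v_i$ is subharmonic with $v_i(p)=-\infty$. Hence $u_i\to+\infty$ at $p$, and $u_j=u_k=0$ near $p$.

On $\Omega_i$, equation (3) for $u_j$ and $u_k$ forces all three measures to vanish. So $dd^cu_i=-D_i$ there, and $u$ is a triple.

Off $P_i\cup\partial\Omega_i$ the function $u_i$ is harmonic. By the minimum principle, it is not harmonic near any point of $\partial\Omega_i$. This gives the last claim. ∎

For a balanced triple, (4) shows that $\mu_3$ has mass one and that
$$v_3=\text{const}-2U^{\mu_3}-\varphi .\tag{5}$$
In particular, $\mu_3$ has finite energy. Note that $v_3=0$ on $Z\supset\operatorname{supp}\mu_3$.

**Lemma 3.** *Let $u$ be balanced and let $u'$ be any triple. Put $v=v_3$, $v'=v_3'$, $y_i=u_i'-u_i$ and $\rho=|y_1|+|y_2|+|y_3|$. Then*
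$$\tfrac14\mathcal D(v'-v)-\int v'\,d\mu_3=\tfrac14\mathcal D(\rho)+\sum_{i=1}^3\int u_i'\,d\mu_i\ \ge0 .\tag{6}$$

*Proof.* Each $y_i$ extends to a continuous function in $H^1(X)$. At every point there is a permutation with $y_i\ge0\ge y_j$ and $y_k=0$. On the set where this holds, (F1) gives $\nabla\rho=\nabla y_i-\nabla y_j$ and $\nabla y_k=0$ a.e. Hence, a.e. on $X$,
$$|\nabla\rho|^2=\sum_i|\nabla y_i|^2-2\sum_{i<j}\nabla y_i\cdot\nabla y_j=|\nabla(y_1+y_2-y_3)|^2-4\nabla y_1\cdot\nabla y_2 .$$
Thus $\frac14\mathcal D(v'-v)=\frac14\mathcal D(\rho)+\mathcal D(y_1,y_2)$.

By (F1), $\nabla u_1\cdot\nabla u_2=\nabla u_1'\cdot\nabla u_2'=0$ a.e. Using (F2) and (3), we get
$$\mathcal D(y_1,y_2)=-\mathcal D(u_1',u_2)-\mathcal D(u_1,u_2')=\int u_1'\,d(\mu_1+\mu_3)+\int u_2'\,d(\mu_2+\mu_3).$$
The poles contribute nothing, because near each pole one factor in each product vanishes identically. Subtracting $\int v'\,d\mu_3=\int(u_1'+u_2'-u_3')\,d\mu_3$ gives (6). ∎

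**Lemma 4.** *If $u$ is balanced, then $(\partial v_1)^2=(\partial v_2)^2=(\partial v_3)^2=\omega$ a.e., where $\omega$ is holomorphic on $X\setminus P$ and has double poles at $P$.*

*Proof.* By (F1), each square equals $\sum_i(\partial u_i)^2$. The behaviour at $P$ follows from the definition of a triple.

Let $B\Subset X\setminus P$ be a coordinate disc and $h\in C_c^\infty(B,\mathbb C)$. For small real $t$, the map $\Phi_t(z)=z+th(z)$ extends by the identity to a diffeomorphism of $X$. Then $u'=u\circ\Phi_t^{-1}$ is a triple.

Write $\mathcal D_B$ for the Dirichlet form on $B$. Since $v=0$ on $\operatorname{supp}\mu_3$, (F2) gives $\mathcal D_B(v,v'-v)=-2\int v'\,d\mu_3$. By (6),
$$\mathcal D_B(v')-\mathcal D_B(v)=\mathcal D(v'-v)-4\int v'\,d\mu_3\ge0 .$$
A change of variables shows that the left side is $-\frac{4t}\pi\operatorname{Re}\int h_{\bar z}v_z^2\,dA+O(t^2)$. So the linear term vanishes for every $h$, and Weyl's lemma applies. ∎

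## 5. Limits of three-term relations

Put $s=\frac12(d_1+d_2+d_3)=d_1+d_2-1$. The condition $d_1,d_2>1$ is equivalent to
$$d_i+d_j>s\quad\text{for all }i\ne j.\tag{7}$$

**Proposition 5.** *Assume (7). Let $L_n$ be holomorphic line bundles of degree $ns+o(n)$. Let $S_{n,1},S_{n,2},S_{n,3}\in H^0(X,L_n)$, not all zero, satisfy*
$$S_{n,1}+S_{n,2}+S_{n,3}=0,\qquad \operatorname{ord}_pS_{n,i}\ge nD_i(p)-o(n)\quad(p\in P_i).$$
*Then no $S_{n,i}$ is zero for large $n$. Every subsequence has a further subsequence along which*
$$\tfrac1n\operatorname{div}S_{n,i}\to D_i+\mu_i\qquad(i=1,2,3),$$
*where the $\mu_i$ are the measures of a balanced triple.*

*Proof.* **Step 1: the Wronskian.** The expression $W_n=S_{n,1}\,dS_{n,2}-S_{n,2}\,dS_{n,1}$ is a holomorphic section of $L_n^2\otimes K_X$. Any other pair of indices gives the same section up to sign.

Suppose $W_n\equiv0$. Then the three sections are multiples of one nonzero section, and at least two of the coefficients are nonzero. That section has at least $n(d_i+d_j)-o(n)$ zeros for some $i\ne j$, which contradicts (7) for large $n$. So $W_n\not\equiv0$, and no $S_{n,i}$ is zero.

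At $p\in P_i$ we have $\operatorname{ord}_pW_n\ge\operatorname{ord}_pS_{n,i}-1$. In total $W_n$ has $2ns+o(n)$ zeros. Hence
$$\tfrac1n\operatorname{div}W_n\to D_1+D_2+D_3 .\tag{8}$$

**Step 2: limits of the sections.** Give $L_n$ a Hermitian metric with curvature $(\deg L_n)\sigma$. Put $m_{n,i}=\frac1n\operatorname{div}S_{n,i}$. By the Poincaré–Lelong formula,
$$a_{n,i}:=\tfrac1n\log\|S_{n,i}\|=c_{n,i}-\mathcal Gm_{n,i}$$
with constants $c_{n,i}$. Multiply the three sections by a common constant so that $\max_ic_{n,i}=0$.

Pass to a subsequence with $m_{n,i}\to m_i$ and $c_{n,i}\to c_i\in[-\infty,0]$. By (F3), we may assume that the potentials $\mathcal Gm_{n,i}$ and their gradients converge a.e.

Each $m_i$ has mass $s$ and satisfies $m_i\ge D_i$. Put $\mu_i=m_i-D_i$. The $m_i$ are pairwise distinct, since $m_i=m_j$ would give $m_i\ge D_i+D_j$, contrary to (7).

Let $a_i=c_i-\mathcal Gm_i$. Because the sections sum to zero,
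$$\max(a_1,a_2,a_3)\text{ is attained at least twice, a.e.}\tag{9}$$
If $c_k=-\infty$, then (9) gives $a_i=a_j$ a.e. Both are finite a.e. since $\max(c_1,c_2,c_3)=0$. Thus $m_i=m_j$, which is impossible. So all $c_i$ are finite.

Since $m_i\neq m_j$, no difference $a_i-a_j$ is constant. Hence each set $N_{ij}=\{\nabla a_i\ne\nabla a_j\}$ has positive area.

**Step 3: the limit of the Wronskian.** Let $b_n=\frac1n\log\|W_n\|$. Here the metric on $K_X$ is normalized so that $\|dF\|=|\nabla\operatorname{Re}F|$ for holomorphic $F$. From $W_n=\pm S_{n,i}S_{n,j}\,d\log(S_{n,i}/S_{n,j})$ we get
$$b_n=a_{n,i}+a_{n,j}+\tfrac1n\log\big(n|\nabla a_{n,i}-\nabla a_{n,j}|\big).$$
The last term has upper limit at most $0$ a.e., and it tends to $0$ a.e. on $N_{ij}$.

By (8) and (F3), there are constants $t_n$ with $b_n-t_n\to-\mathcal G(D_1+D_2+D_3)$ in $L^1$, and a.e. along a subsequence. Evaluating at a typical point of $N_{12}$ shows that $t_n$ has a finite limit. So $b_n\to b$, where $dd^cb=D_1+D_2+D_3-2s\sigma$.

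Define $u_k=a_i+a_j-b$. We have shown that
$$u_k\ge0\ \text{ a.e.},\qquad u_k=0\ \text{ a.e. on }N_{ij},\qquad dd^cu_k=\mu_i+\mu_j-D_k .\tag{10}$$

**Step 4: the positivity sets are disjoint.** Let $e=\min(u_1,u_2,u_3)\geq 0$. Since $u_i-u_j=a_j-a_i$, (9) gives $e=\min(u_i,u_j)$ a.e. for every pair. By (10) and (F1),
$$\nabla u_1=\nabla u_2=\nabla u_3=\nabla e\quad\text{a.e. on }\{e>0\}.\tag{11}$$

Every point of $X$ lies in a disc $B$ that misses $P_i\cup P_j$ for some pair $i,j$. On $B$ the functions $u_i,u_j$ are nonnegative and subharmonic. So they and $e$ lie in $H^1_{\rm loc}(B)$.

Take $0\le\chi\in C_c^\infty(B)$ and put $\theta_\varepsilon=\min(e/\varepsilon,1)$. By (F2) and (11),
$$0\ge\int\nabla u_i\cdot\nabla(\chi\theta_\varepsilon)\,dA=\int\theta_\varepsilon\nabla e\cdot\nabla\chi\,dA+\frac1\varepsilon\int_{\{0<e<\varepsilon\}}\chi|\nabla e|^2\,dA .$$
Drop the last term and let $\varepsilon\to0$. Since $\nabla e=0$ a.e. on $\{e=0\}$, we obtain $\int\nabla e\cdot\nabla\chi\,dA\le0$.

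Thus $dd^ce\ge0$ on the compact surface $X$, so $e$ is constant a.e. It vanishes a.e. on $N_{12}$, so $e=0$. Hence $u_iu_j=0$ a.e., and Lemma 2 completes the proof. ∎

**Corollary 6.** *If $d_1,d_2\ge1$, a balanced triple exists.*

*Proof.* First let $d_1,d_2>1$. Take any $L_n$ of degree $\lceil ns\rceil+g$, and consider the addition map
$$\bigoplus_{i=1}^3H^0\big(L_n(-\lfloor nD_i\rfloor)\big)\to H^0(L_n).$$
By Riemann–Roch, for large $n$ the target has dimension $\lceil ns\rceil+1$. The source has dimension at least $3(\lceil ns\rceil+1)-2ns$, which is larger. So the kernel is nonzero, and Proposition 5 applies.

Now let $d_1=1$; the case $d_2=1$ is symmetric. Then $d_2=d_1+d_3$, so there is a function $h$ with $dd^ch=D_2-D_1-D_3$. For large $t$, the set $\{h>t\}$ consists of small disjoint analytic discs around the points of $P_1\cup P_3$.

For $i=1,3$, let $u_i=h-t$ on the discs around $P_i$ and $u_i=0$ elsewhere. Let $u_2=\max(t-h,0)$. Then (3) holds with $\mu_2=0$, and with positive measures $\mu_3$ and $\mu_1$ on the boundaries of the discs around $P_1$ and $P_3$ respectively. ∎

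## 6. Proof of Theorem B

### 6.1. The unbounded case

Up to additive constants,
$$G(p,q)=\mathcal G(p,q)-\mathcal G(p,p_\infty)-\mathcal G(q,p_\infty),\qquad \varphi=-\mathcal G(D-2\delta_{p_\infty}).$$
Hence
$$E[\mu]=\iint\mathcal G\,d\mu\,d\mu-\int\mathcal GD\,d\mu+\text{const}.\tag{12}$$
In particular, the problem depends only on $D_1,D_2,D_3$.

Suppose $d_1<1$; the case $d_2<1$ is the same. Let $F_T$ be the union of the circles of coordinate radius $e^{-T/D(p)}$ around the points $p\in P_1$. On $F_T$ we have $\mathcal GD=T+O(1)$. If $\mu$ gives these circles masses $t_p$, then (12) and Cauchy–Schwarz give
$$E[\mu]\ge T\sum_p\frac{t_p^2}{D(p)}-T-O(1)\ge T\Big(\frac1{d_1}-1\Big)-O(1).$$
So $E(F_T)\to+\infty$ as $T\to\infty$.

### 6.2. The energy identity and part (a)

From now on $d_1,d_2\ge1$. Let $u$ be any balanced triple. Put $\mu=\mu_3$ and $v=v_3$, and let $\omega$ be as in Lemma 4.

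Let $F\in\mathcal F$. The measure $\mu^F$ exists, is unique, and is characterized as follows [BGK, Proposition 2.8]. For some constant $\ell$, the function $v'=\ell-2U^{\mu^F}-\varphi$ satisfies $v'\le0$ quasi-everywhere on $F$ and $v'=0$ quasi-everywhere on $\operatorname{supp}\mu^F$.

Upper semicontinuity gives $v'\ge0$ on all of $\operatorname{supp}\mu^F$, so this support avoids $P_3$. A continuum is non-thin at each of its points, even after a polar set is removed [Ran, §3.8]. So $v'\le0$ on all of $F$. Thus $v'=0$ on $\operatorname{supp}\mu^F$, and $v'$ is continuous on $X\setminus P$ by the continuity principle [Ran, Theorem 3.1.3].

Define
$$u_1'=\max(v',0)\,\mathbf 1_{O_1},\qquad u_2'=\max(v',0)\,\mathbf 1_{O_2},\qquad u_3'=\max(-v',0).\tag{13}$$
Off $P$ these functions are continuous, nonnegative, and harmonic where positive. So they are subharmonic and in $H^1_{\rm loc}$ there. Hence $u'$ is a triple, and $v_3'=v'$.

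Put $\nu=\mu-\mu^F$. By (5), $v'-v=2U^\nu+\text{const}$. Using (F2),
$$E[\mu]-E[\mu^F]=\int U^\nu d\nu+\int(2U^{\mu^F}+\varphi)\,d\nu=\tfrac14\mathcal D(v'-v)-\int v'\,d\mu .$$
Lemma 3 now gives the exact identity
$$E[\mu]-E(F)=\tfrac14\mathcal D(\rho)+\sum_{i=1}^3\int u_i'\,d\mu_i\ \ge\ 0 .\tag{14}$$

Let $\Gamma=\partial\Omega_1=\operatorname{supp}(\mu_2+\mu_3)$. By Lemmas 1 and 4, it is a finite union of closures of trajectories of $-\omega$. So $\Gamma\in\mathcal F$.

Along an open arc of $\operatorname{supp}\mu_3$ we have $v_3=|\xi|$, so each side lies in $\Omega_1$ or in $\Omega_2$. The arc lies in $\partial\Omega_1\cap\partial\Omega_2$, so there is one side in each. Likewise, arcs of $\operatorname{supp}\mu_2$ separate $\Omega_1$ from $\Omega_3$. Thus $\Gamma$, oriented as the boundary of $\Omega_1$, is a cycle homologous to $\gamma$.

Since $\operatorname{supp}\mu\subset\Gamma$ and $v=0$ on $\Gamma$, we have $\mu^\Gamma=\mu$. By (14), $\Gamma$ is a maximizer. This proves (a), and it also shows:
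$$\text{for every balanced triple, }\mu_3\text{ is a max–min measure.}\tag{15}$$

### 6.3. Parts (b) and (c)

Let $F$ be any maximizer. By (14), $\rho$ is a constant $c\ge0$. At each point of $X\setminus P$, $\rho$ is one of the four numbers $\pm v'\pm v$. So (F1) gives $\nabla v'=\pm\nabla v$ a.e., that is, $\omega_{\mu^F}=\omega$. Theorem A now gives (b).

If $c=0$, then $\mu^F=\mu$. Suppose $c>0$. On $\Omega_i$ the function $y_i$ does not vanish, because $y_i=0$ there would force $\rho=0$. Let $\epsilon=\operatorname{sign}y_i$ on $\Omega_i$; it is locally constant. Define $h=\epsilon u_i$ on $\Omega_i$ and $h=0$ on $Z$.

We claim that $h$ is harmonic on $X\setminus P$. This is clear off $Z$. At $p\in Z$ we have $u_i'(p)=c$ for some $i$. Near $p$, therefore, $y_i>0$, $y_j=-u_j$ and $y_k=-u_k$. It follows that near $p$
$$h=u_i-u_j-u_k=u_i'-\rho=u_i'-c .$$
This is harmonic, because $u_i'$ is harmonic where it is positive.

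So if uniqueness fails, then $\omega=\alpha^2$ for the meromorphic 1-form $\alpha=\partial h$. Each of (i)–(iii) now leads to a contradiction.

(i) The residues of $\alpha$ are $\pm D(p)/2$ for $p\in P$, and they sum to zero.

(ii) Let $\tilde\mu$ be a max–min measure whose support has connected complement. By (b), $\partial(2U^{\tilde\mu}+\varphi)=\pm\alpha$ on that complement, with one fixed sign. The support has area zero, so this holds a.e. Applying $\bar\partial$ gives $\tilde\mu=0$, which is absurd.

(iii) By the maximum principle, every component of $\Omega_i$ meets $P_i$. So $\Omega_1$ and $\Omega_2$ are connected. They adjoin along an arc on which the harmonic function $h$ vanishes, so $\epsilon$ has opposite signs on them. The residue theorem gives $d_1-d_2+d_3=2D_3(J)$ for some $J\subset P_3$. The left side equals $2(d_1-1)$.

### 6.4. Part (d)

Let $F$ be as in (d), and define $u'$ by (13). By Theorem A, Lemma 1 applies to $v'$. We show that each $v_i'$ is subharmonic on $X\setminus P$. It is harmonic where $v'\ne0$.

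Near a point where $v'=0$ and $\omega_{\mu^F}\neq0$, we have $v'=\xi$ or $v'=|\xi|$. In both cases the two sides of the segment $\xi=0$ lie in two different sets $\{u_i'>0\}$. This is clear in the first case. In the second, the inclusions $\operatorname{supp}\mu^F\subset F\subset\{v'\le0\}$ show that $F$ is locally this segment, and by hypothesis it borders both $O_1$ and $O_2$.

So locally the functions $v_i'$ are $\xi,-\xi,|\xi|$ in some order, and they are subharmonic. The finitely many zeros of $\omega_{\mu^F}$ are removable, by continuity.

Thus $u'$ satisfies (4) with third measure $\mu^F$. By (15), $E(F)=E[\mu^F]$ is the maximal value. This completes the proof of Theorem B. ∎

### 6.5. The class of [BGK], and an example

Let $P_1=\{p_0\}$ and $P_2=\{p_\infty\}$. The contours in [BGK] are finite unions of simple closed curves, each non-contractible in $X\setminus\{p_0,p_\infty\}$, whose sum is homologous to $\gamma$. Their class consists of the Hausdorff limits of such contours staying away from $p_0$ and $p_\infty$.

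Every path from $p_0$ to $p_\infty$ meets each such contour, and hence meets each limit. The limits have no one-point components [BGK, Lemma 6.1]. So their class is contained in $\mathcal F$.

Conversely, decompose $\Gamma$ into simple closed curves. A contractible one bounds a disc in $X\setminus\{p_0,p_\infty\}$. On that disc $u_1=u_2=0$ by the maximum principle, so the curve contains no arc of $\operatorname{supp}\mu_3$. Discarding the contractible curves leaves a contour of [BGK] whose equilibrium measure is still $\mu_3$. So the two maxima agree.

Finally, by (12), a circle of radius $r$ around $p\in\{p_0,p_\infty\}$ has energy $(1-D(p))\log\frac1r+O(1)$. Hence the problem of [BGK] has a solution if and only if $r_0\ge1$ and $r_\infty\ge-1$.

**Example (non-uniqueness).** On the sphere take $D_1=2\delta_0$, $D_2=2\delta_\infty$ and $D_3=\delta_a+\delta_{1/a}$, with $a>0$ small. Let
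$$h=\log\Big|\frac{z-a}{z^2(1-az)}\Big| .$$
For $|t|\le1$, the set $\{h=t\}$ has a component around $a$, one close to $|z|=e^{-t}$, and one around $1/a$. The rational function has degree three, so these are analytic Jordan curves and there are no others.

The four complementary regions contain $a,0,\infty,1/a$. On them, assign the value $|h-t|$ to $u_3,u_1,u_2,u_3$ respectively. This is a balanced triple, and $\mu_3$ is supported on the middle curve, which moves with $t$. By (15), there is a continuum of max–min measures, although $r_0=2$ and $r_\infty=0$.

## 7. Zeros of orthogonal functions

*Proof of Theorem C.* By Serre duality, (2) is the solvability condition for a Mittag-Leffler problem. It gives a meromorphic function $\psi_n$ such that $f_nw_n-\psi_n$ is holomorphic at $P_1$ and $\operatorname{div}\psi_n\ge B_n$ on $X\setminus P_1$.

Put $R_n=A_n-(\operatorname{div}w_n)|_{P_1\cup P_2}$ and $L_n=\mathcal O(R_n)$. By (1), $\frac1n(R_n+B_n)\to D_1+D_2$. So $\deg L_n=ns+o(n)$, and $R_n+B_n\ge0$ for large $n$. Regard
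$$S_{n,1}=f_nw_n-\psi_n,\qquad S_{n,2}=\psi_n,\qquad S_{n,3}=-f_nw_n$$
as meromorphic sections of $L_n$. As sections, they have these properties:

* $S_{n,1}$ has order at least $R_n(p)=nD_1(p)+o(n)$ at each $p\in P_1$.
* $S_{n,2}$ is holomorphic off $P_1$, with order at least $(R_n+B_n)(p)=nD_2(p)+o(n)$ at each $p\in P_2$.
* $S_{n,3}$ is holomorphic, with divisor
$$\operatorname{div}S_{n,3}=(\operatorname{div}f_n+A_n)+(\operatorname{div}w_n)|_{X\setminus(P_1\cup P_2)} .\tag{16}$$
By (1), the last term is $nD_3+o(n)$ in total variation.

The three sections sum to zero, so all are holomorphic, and Proposition 5 applies. By (16), every limit point of $\frac1n(\operatorname{div}f_n+A_n)$ is the measure $\mu_3$ of a balanced triple. This measure does not charge $P_2$, so $(\nu_n)$ has the same limit points. Now apply (15). ∎

### Periodic hexagon tilings

Here $p\geq1$ and $q\ge2$ denote the periods. Let $T(z)=T_1(z)\cdots T_p(z)$ be the transfer matrix of [BGK, §4.2]. Each $T_j$ is a $q\times q$ matrix with positive diagonal and superdiagonal entries, a positive multiple of $z$ in the lower left corner, and zeros elsewhere.

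The curve $\det(\lambda I-T(z))=0$ is a Harnack curve [KOS]; we use only that it is irreducible. Let $X$ be its compact Riemann surface. Write $(f)_0$ and $(f)_\infty$ for the zero and pole divisors of a function $f$.

Consider hexagons with sides $qN$, $pL-qM$, $qM$, in limiting proportions $1:\beta:\kappa$ with $\beta,\kappa>0$. Put
$$D_1=\frac{1+\kappa}q(z)_0,\qquad D_2=\frac{1+\beta}q(z)_\infty,\qquad D_3=\frac{\beta+\kappa}p(\lambda)_0 .\tag{17}$$
Take any $p_\infty\in P_2$ and define $\varphi$ by $dd^c\varphi=D-2\delta_{p_\infty}$. For $p=3$, $q=2$ this is the field of [BGK, §4.7].

**Corollary D.** *For all periods, all positive weights and all $\beta,\kappa>0$, conclusions (a)–(d) of Theorem B hold for (17). If $p$ or $q$ is odd, the max–min measure is unique for $(\beta,\kappa)$ outside finitely many lines.*

*Let $\mathbf x_N\not\equiv0$ be a row vector of polynomials of degree at most $N$ with*
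$$\oint_{|z|=1}\mathbf x_N(z)\frac{T(z)^L}{z^{M+N}}\,z^m\,dz=0\qquad(0\le m\le N-2).$$
*Let $\mathbf e$ be a column of the adjugate of $\lambda I-T(z)$ that is not identically zero on $X$. Then every limit point of the zero counting measures of $\mathbf x_N\mathbf e$ on $X\setminus P_2$, divided by $qN$, is a max–min measure.*

The functions $\mathbf x_N\mathbf e$ include the functions $f_j$ of [BGK, §4.5], up to the normalization of the eigenvector.

*Proof.* Put $z=t^q$ and conjugate by $\operatorname{diag}(1,t,\dots,t^{q-1})$. Each $T_j$ becomes a constant matrix plus $t$ times an invertible constant matrix. So every eigenvalue of $T$ satisfies $|\lambda|\asymp|z|^{p/q}$ at infinity, and $(\lambda)_\infty=\frac pq(z)_\infty$. Also $T(0)$ is invertible.

Thus the divisors (17) have disjoint supports, with $d_1=1+\kappa$, $d_2=1+\beta$ and $d_3=\beta+\kappa$. Theorem B applies.

Every signed sum in B(c)(i) has the form
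$$\frac{k_1}q(1+\kappa)+\frac{k_2}q(1+\beta)+\frac{k_3}p(\beta+\kappa),$$
with bounded integers satisfying $k_1\equiv k_2\equiv q$ and $k_3\equiv p\pmod 2$. It vanishes identically in $(\beta,\kappa)$ only if $k_1=k_2=k_3=0$. This proves the uniqueness claim.

The entries of $\mathbf e$ are polynomials in $z$ and $\lambda$, so their poles are bounded by $c(z)_\infty$ for some integer $c$. Take
$$n=qN,\quad f_n=\mathbf x_N\mathbf e,\quad w_n=\lambda^Lz^{-M-N},\quad A_n=(N+c)(z)_\infty,\quad B_n=(N-c)(z)_\infty .$$
Then (1) holds. Also $f_n\not\equiv0$, because the values of $\mathbf e$ over a generic $z$ form a basis of eigenvectors.

The orthogonality says that $\mathbf x_NT^L=\mathbf a+z^{M+N}\mathbf b$, with polynomial rows $\mathbf a,\mathbf b$ and $\deg\mathbf a\le M$. Since $T\mathbf e=\lambda\mathbf e$,
$$f_nw_n=z^{-M-N}\mathbf a\mathbf e+\mathbf b\mathbf e .$$
Let $\operatorname{div}\alpha\ge-B_n$. The form $\mathbf b\mathbf e\,\alpha$ has no pole in $P_1$, while $z^{-M-N}\mathbf a\mathbf e\,\alpha$ has poles only in $P_1$. The residue theorem gives (2), and Theorem C applies. ∎

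For example, let $p=q$ be odd and let the hexagon be regular. Each signed sum is then an odd multiple of $2/q$. So the max–min measure is unique, and the zero distributions converge to it, for every choice of positive weights. This includes all $3\times3$ periodic weights.
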